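# Second order transport coefficients of the unitary Fermi gas to all orders in the Sonine expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all second order transport coefficients of the unitary Fermi gas at leading order in the fugacity, including every order of the Sonine polynomial expansion. We obtain the linear and non-linear collision matrix elements in closed form and prove a bound on the distance between a polynomial solution and the exact Chapman-Enskog solution. This fixes every non-zero coefficient with a guaranteed error below 2%. Five coefficients exceed their one-polynomial values in magnitude by 15–29%, and a sixth first appears beyond that approximation. The relaxation times are $\tau_\pi=(1.0133\pm0.0006)\,\eta/P$ and $\tau_\kappa=(1.0163\pm0.0007)\,m\kappa/(c_PT)$. The cubic term in the sound dispersion relation is negative, opposite in sign to the one-polynomial prediction.

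## I. Introduction

At high temperature the transport properties of the unitary Fermi gas follow from a Boltzmann equation with no free parameters. The shear viscosity $\eta$ and thermal conductivity $\kappa$ were first computed with a single Sonine polynomial [1,2]. Fujii and Nishida later found that higher polynomials raise them by only 1.6% and 2.5% [3]. Experiments in box potentials now resolve sound propagation and relaxation rates [4,5], which calls for a similar accuracy at second order in the gradient expansion.

The second order terms were classified by Chao and Schäfer [6]. Schäfer computed those related to shear flow [7], and Hall and Schäfer computed the complete set [8]. Both calculations keep the full two-body cross section but only one Sonine polynomial in each channel. It was expected in [7] that further polynomials would leave $\tau_\pi=\eta/P$ intact and change the other shear coefficients at the 2% level.

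Exact integral representations of second order coefficients go back to Burnett [9,10], and higher Sonine approximations are available for classical molecular models [10,11]. York and Moore treated relativistic gases [12]. For the Fermi gas, Kikuchi, Tsumura and Kunihiro derived integral representations with quantum statistics and evaluated $\eta$, $\kappa$ and the two relaxation times numerically [13]. We know of no evaluation of the remaining independent coefficients of the unitary gas beyond one polynomial, and of no error bound for any second order coefficient. Such a bound is not automatic. These coefficients obey no variational principle of the kind that controls $\eta$ and $\kappa$, and the collision operator has no spectral gap.

In this work we supply both the values and the bounds. The main result is Table II. We also correct three of the one-polynomial values given in [8].

Sections II and III set up the gradient and Knudsen expansions. The first order solution is studied in Sect. IV, and the second order streaming and collision terms in Sects. V and VI. Error bounds are proved in Sect. VII, and the results are collected in Sect. VIII. The appendices contain the collision integrals. All numbers follow by finite arithmetic from the formulas displayed.

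## II. Fluid dynamics and the gradient expansion

We use the conventions of [8], with $\hbar=k_B=1$. The fluid has velocity $\vec u$, pressure $P$, mass density $\rho=mn$ and fugacity $z=e^\alpha$. We define
$$\sigma_{ij}=\nabla_iu_j+\nabla_ju_i-\tfrac23\delta_{ij}\nabla\!\cdot\! u,\qquad \Omega_{ij}=\nabla_iu_j-\nabla_ju_i,\qquad q_i=-\nabla_i\ln T,$$
and ${\cal D}_u=\partial_t+u\cdot\nabla$. Angular brackets on indices select the symmetric traceless part. The dissipative stress and the heat current are
$$
\begin{aligned}
\delta\Pi_{ij}={}&-\eta\sigma_{ij}+\eta\tau_\pi({\cal D}_u+\Theta_\pi\nabla\!\cdot\! u)\sigma_{ij}
+\lambda_1\sigma_{\langle i}{}^k\sigma_{j\rangle k}+\lambda_2\sigma_{\langle i}{}^k\Omega_{j\rangle k}+\lambda_3\Omega_{\langle i}{}^k\Omega_{j\rangle k}\\
&+\gamma_1q_{\langle i}q_{j\rangle}+\gamma_2q_{\langle i}\nabla_{j\rangle}\alpha+\gamma_3\nabla_{\langle i}\alpha\nabla_{j\rangle}\alpha+\gamma_4\nabla_{\langle i}q_{j\rangle}+\gamma_5\nabla_{\langle i}\nabla_{j\rangle}\alpha ,
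\end{aligned}\tag{1}
$$
$$
\begin{aligned}
\delta j_i={}&\kappa Tq_i-\kappa T\tau_\kappa({\cal D}_u+\Theta_\kappa\nabla\!\cdot\! u)q_i+\nu_1\sigma_{ij}q_j+\nu_2\Omega_{ij}q_j\\
&+\nu_3\sigma_{ij}\nabla_j\alpha+\nu_4\Omega_{ij}\nabla_j\alpha+\nu_5\nabla_j\sigma_{ij}+\nu_6\nabla_j\Omega_{ij}.
\end{aligned}\tag{2}
$$
There are eighteen second order parameters.

## III. Kinetic theory and the Knudsen expansion

The structure of the result does not depend on the fugacity, so we keep Fermi statistics at first. We take free dispersion and a local collision term $C$ that conserves particle number, momentum and energy. We assume that $C$ is invariant under rotations, reflections, boosts and scale transformations, and that its linearization is Hermitian.

Let $v_T=\sqrt{T/m}$, $\xi=(v-u)/v_T$ and $x=\xi^2/2$. The local equilibrium distribution is $f^0=(e^{x-\alpha}+1)^{-1}$, and we set $w=\partial_\alpha f^0$ and $h=5P/(2nT)$. The Euler equations are
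$${\cal D}_u\alpha=0,\qquad {\cal D}_u\ln T=-\tfrac23\nabla\!\cdot\! u,\qquad {\cal D}_uu=-v_T^2(\nabla\alpha-hq).$$
With $\xi$ as the independent velocity variable they turn the streaming operator into
$$
{\cal D}={\cal D}_u+v_T\Big[\xi\cdot\nabla+(\nabla\alpha-hq)\cdot\partial_\xi+\tfrac12(\xi\cdot q)\,\xi\cdot\partial_\xi\Big]-\tfrac12(\sigma_{ij}+\Omega_{ij})\,\xi_i\partial_{\xi_j}.\tag{3}
$$
In particular ${\cal D}f^0=w[\frac12\xi\sigma\xi-v_T(x-h)\xi\cdot q]$, where $\xi\sigma\xi=\xi_i\sigma_{ij}\xi_j$.

Write $C[f^0+w\phi]=-wT{\cal L}\phi+C^{(2)}+\ldots$, with $C^{(2)}$ quadratic in $\phi$. By scale invariance ${\cal L}$ depends only on $\alpha$. The first order solution is
$$
f^1=\frac wT\Big[v_T\hat A\,\xi\cdot q-\tfrac12\hat B\,\xi\sigma\xi\Big],\qquad
{\cal L}(\hat A\xi_i)=(x-h)\xi_i,\qquad {\cal L}(\hat B\xi_{\langle i}\xi_{j\rangle})=\xi_{\langle i}\xi_{j\rangle},\tag{4}
$$
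where $\hat A\xi_i$ is chosen orthogonal to $\xi_i$. As in [7,8,10], Hermiticity gives the second order currents in terms of $f^1$:
$$
\delta\Pi^{(2)}_{ij}=2\int d\Gamma\,\hat B\,\xi_{\langle i}\xi_{j\rangle}\big(C^{(2)}-{\cal D}f^1\big),\qquad
\delta j^{(2)}_i=2v_T\int d\Gamma\,\hat A\,\xi_i\big(C^{(2)}-{\cal D}f^1\big).\tag{5}
$$
Here $d\Gamma=d^3p/(2\pi)^3$. The dissipative correction to $\partial_tf^0$ is $w$ times a collision invariant and drops out of Eq. (5).

At leading order in $z$ we have $w=f^0=ze^{-x}$ and $h=5/2$. We introduce
$$\eta_0=\frac{15}{32\sqrt\pi}(mT)^{3/2},\qquad \tau=\frac{\eta_0}{P}.$$
The cross section is $4\pi/k^2$ at relative momentum $k$, and the collision partners have density $n/2$. Hence $C=(f^0/\tau)[-L\phi+Q(\phi,\phi)]$ with
$$
\begin{aligned}
Q(\phi,\chi)&=\tfrac12\,{\rm E}_2\big[\beta\,(\phi_3\chi_4+\chi_3\phi_4-\phi_1\chi_2-\chi_1\phi_2)\big],\qquad L\phi=-2Q(\phi,1),\\
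\beta&=\frac{15\sqrt\pi}{8}\,y^{-1/2},\qquad y=\tfrac14|\xi_1-\xi_2|^2 .
\end{aligned}\tag{6}
$$
The symbol ${\rm E}_2$ is the average over a Maxwellian $\xi_2$ and an isotropic scattering direction. We write ${\rm E}$ when $\xi_1$ is averaged as well.

## IV. First order solution of the Boltzmann equation

Set $\hat A=T\tau A(x)$ and $\hat B=T\tau B(x)$. The operator $L$ acts on these radial functions in the sectors of angular momentum $l=1$ and $l=2$, and Eq. (4) becomes $LA=x-\frac52$ and $LB=1$. The radial average is
$$\langle F\rangle_l=\frac1{\Gamma(l+3/2)}\int_0^\infty dx\,x^{l+1/2}e^{-x}F(x),$$
so that $\eta=\eta_0\langle B\rangle_2$ and $m\kappa=\eta_0\langle(x-\frac52)A\rangle_1$.

The Sonine polynomials $e_k=L_k^{l+1/2}(x)$ are orthogonal, with $N_k=\langle e_k^2\rangle_l=(l+\frac32)_k/k!$. For $l=1$ we omit the zero mode $k=0$. We will use the known result [14] that for a constant kernel $\beta=1$ the $e_k$ are eigenfunctions of $L$. The eigenvalues are
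$$
\epsilon_k^{(0)}=\max\Big(0,\frac{k-1}{k+1}\Big),\qquad \epsilon_k^{(1)}=\frac k{k+2},\qquad \epsilon_k^{(2)}=1-\frac3{k+3}+\frac1{k+2}.\tag{7}
$$

For the unitary gas the matrix $L_{jk}=\langle e_jLe_k\rangle_l$ is computed in App. A. With $U=1-(s+t)/2$, the result is
$$
\begin{aligned}
l=1:\quad\sum L_{jk}s^jt^k&=\sum_k(st)^k\Big[\frac{5(k+1)\epsilon^{(1)}_k}{2U^{1/2}}+\frac{5\epsilon_k^{(0)}}{8U^{3/2}}\Big],\\
l=2:\quad\sum L_{jk}s^jt^k&=\sum_k(st)^k\Big[\frac{(k+1)(k+2)\epsilon^{(2)}_k}{U^{1/2}}+\frac{(k+1)\epsilon_k^{(1)}}{2U^{3/2}}+\frac{3\epsilon_k^{(0)}}{16U^{5/2}}\Big].
\end{aligned}\tag{8}
$$

The one-polynomial approximation is $A=\frac32(x-\frac52)$, $B=1$. As a reference point for the exact solution we use the solution of the equations projected on three polynomials:
$$
\tilde A=\frac{-55047e_1+5298e_2+240e_3}{35800},\qquad
\tilde B=\frac{1531653e_0-94392e_1-2720e_2}{1507800}.\tag{9}
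$$

We measure functions $\psi=\sum\psi_ke_k$ in the norms
$$\|\psi\|_p^2=\sum_k(k+18)^pN_k\psi_k^2 .$$
The shift 18 is chosen for convenience in Sect. VII. The residuals $R_A=x-\frac52-L\tilde A$ and $R_B=1-L\tilde B$ are evaluated in App. B. They satisfy
$$
\begin{aligned}
\|R_A\|_{1/2}&\le3.75\times10^{-3},&\quad \|R_A\|_{5/2}&\le0.0901,\\
\|R_B\|_{1/2}&\le1.486\times10^{-3},&\quad \|R_B\|_{5/2}&\le0.0335 .
\end{aligned}\tag{10}
$$

## V. Second order solution: Streaming terms

We return briefly to arbitrary fugacity. Let $a=w\hat A$ and $b=w\hat B$. A prime denotes $\partial_x$, and $\bar\partial=\partial_x+\partial_\alpha$. Applying Eq. (3) to $f^1$, the part of $T{\cal D}f^1$ that is even in $\xi$ is
$$
\begin{aligned}
&-\tfrac12b\,\xi_i\xi_j\big({\cal D}_u+\tfrac23\nabla\!\cdot\! u\big)\sigma_{ij}+\tfrac12b\,\xi(\sigma+\Omega)\sigma\xi+\tfrac14b'(\xi\sigma\xi)^2+v_T^2\,a\,q\cdot(\nabla\alpha-hq)\\
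&+v_T^2\,\xi_i\xi_j\Big[a\nabla_iq_j+(\bar\partial a)\,q_i\nabla_j\alpha+\big(a+(x-h)a'\big)q_iq_j\Big].
\end{aligned}\tag{11}
$$
The odd part is $v_T$ times
$$
\begin{aligned}
&a\,\xi\cdot\Big[\big({\cal D}_u+\tfrac13\nabla\!\cdot\! u\big)q-\tfrac12(\sigma+\Omega)q\Big]-\tfrac12b\,\xi_i\xi_j\xi_k\nabla_k\sigma_{ij}-b\,\xi\sigma(\nabla\alpha-hq)\\
&-\tfrac12(\xi\sigma\xi)\;\xi\cdot\Big[(\bar\partial b)\nabla\alpha+\big(a'+2b+(x-h)b'\big)q\Big].
\end{aligned}\tag{12}
$$

The term $C^{(2)}$ is quadratic in $\sigma$ and $q$, so it enters only $\lambda_1$, $\gamma_1$ and $\nu_1$. All other coefficients follow by inserting Eqs. (11) and (12) into Eq. (5). We read off
$$
\Theta_\pi=\tfrac23,\qquad\Theta_\kappa=\tfrac13,\qquad\lambda_3=\gamma_3=\gamma_5=\nu_4=\nu_6=0 .\tag{13}
$$
With the abbreviation $[F]_l=\frac2T\int d\Gamma\,\xi^{2l}F/(2l+1)!!$, the angular averages give
$$
\begin{gathered}
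\eta\tau_\pi=-\lambda_2=[\hat Bb]_2,\qquad \kappa T\tau_\kappa=2\nu_2=v_T^2[\hat Aa]_1,\qquad \nu_5=-\tfrac12\gamma_4=v_T^2[\hat Ab]_2,\\
\gamma_2=-2v_T^2[\hat B\,\bar\partial a]_2,\qquad \nu_3=v_T^2\big([\hat Ab]_1+[\hat A\,\bar\partial b]_2\big).
\end{gathered}\tag{14}
$$
Integration by parts shows that $[\bar\partial F]_2=\partial_\alpha[F]_2-[F]_1$. Taking $F=\hat Ab$ and using $\bar\partial w=0$, we find
$$
\gamma_2=2\Big(\nu_3-\frac{\partial\nu_5}{\partial\alpha}\Big|_T\Big).\tag{15}
$$

At any fugacity, the eighteen parameters are thus determined by seven functions. The relations for $\lambda_2$, $\lambda_3$ and $\nu_2$ were obtained in [13], and $\gamma_4=-2\nu_5$ is an Onsager relation.

From now on we work at leading order in $z$. We measure $\eta\tau_\pi$ and $\lambda_i$ in units of $\eta_0^2/P$, and $\kappa T\tau_\kappa$, $\gamma_i$ and $\nu_i$ in units of $\eta_0^2/\rho$. Since $\tau\propto1/z$, the functions $a$ and $b$ no longer depend on $\alpha$, and
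$$
\begin{gathered}
\eta\tau_\pi=\langle B^2\rangle_2,\qquad\kappa T\tau_\kappa=\langle A^2\rangle_1,\qquad\nu_5=\langle AB\rangle_2,\\
\nu_3=-\langle A'B\rangle_2,\qquad\gamma_2=2\langle(A-A')B\rangle_2 .
\end{gathered}\tag{16}
$$
The streaming parts of the three remaining coefficients are
$$
\begin{aligned}
\lambda_1^{\rm str}&=-\langle B^2\rangle_2-\tfrac47\langle xB(B'-B)\rangle_2=\tfrac27\langle xB^2\rangle_2,\\
\gamma_1^{\rm str}&=2\langle(x-\tfrac52)(A-A')B\rangle_2-2\langle AB\rangle_2,\\
\nu_1^{\rm str}&=\langle\tfrac12A^2-\tfrac52AB\rangle_1+\big\langle A\big[A'-A+2B+(x-\tfrac52)(B'-B)\big]\big\rangle_2\\
&=-\tfrac12\langle A^2\rangle_2-\tfrac32\langle AB\rangle_2-\langle(x-\tfrac52)A'B\rangle_2 .
\end{aligned}\tag{17}
$$
To simplify them we used $\langle F'-F\rangle_2=-\langle F\rangle_1$ and $\langle x(F'-F)\rangle_2=-\frac72\langle F\rangle_2$.

For polynomials these averages reduce to finite sums through the identities
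$$
\begin{gathered}
L_k^{3/2}=L_k^{5/2}-L_{k-1}^{5/2},\qquad (L_k^{3/2})'=-L_{k-1}^{5/2},\\
(x-\tfrac52)L_k^{5/2}=(2k+1)L_k^{5/2}-(k+1)L^{5/2}_{k+1}-(k+\tfrac52)L^{5/2}_{k-1}.
\end{gathered}\tag{18}
$$
For the reference solution we obtain
$$
\begin{gathered}
\langle\tilde B^2\rangle_2=1.04563,\quad\langle x\tilde B^2\rangle_2=4.12884,\quad\langle\tilde A^2\rangle_1=6.00684,\quad\langle\tilde A^2\rangle_2=12.4667,\\
\langle\tilde A\tilde B\rangle_2=1.92928,\qquad\langle\tilde A'\tilde B\rangle_2=1.59447,\\
\langle(x-\tfrac52)\tilde A'\tilde B\rangle_2=2.51195,\qquad\langle(x-\tfrac52)(\tilde A-\tilde A')\tilde B\rangle_2=6.56979 .
\end{gathered}\tag{19}
$$

## VI. Second order solution: Collision terms

Rotational symmetry reduces the non-linear collision term to a shear-shear, a thermal-thermal and a shear-thermal number:
$$
\begin{aligned}
{\rm E}\big[B\xi_{\langle i}\xi_{j\rangle}\,Q(B\xi\sigma\xi,B\xi\sigma\xi)\big]&=8Q_{ss}\,\sigma_{\langle i}{}^k\sigma_{j\rangle k},\\
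{\rm E}\big[B\xi_{\langle i}\xi_{j\rangle}\,Q(A\xi\cdot q,A\xi\cdot q)\big]&=2Q_{tt}\,q_{\langle i}q_{j\rangle},\\
{\rm E}\big[A\xi_i\,Q(A\xi\cdot q,B\xi\sigma\xi)\big]&=2Q_{st}\,\sigma_{ij}q_j .
\end{aligned}\tag{20}
$$
Equations (4) and (5) then give
$$
\lambda_1=\lambda_1^{\rm str}+2Q_{ss},\qquad\gamma_1=\gamma_1^{\rm str}+2Q_{tt},\qquad\nu_1=\nu_1^{\rm str}-2Q_{st}.\tag{21}
$$
Each of the three numbers is trilinear in the radial functions. Their Sonine matrix elements are generated to all orders by Eq. (A4), and those that we need are listed in App. B. Contracting them with Eq. (9) gives
$$
\tilde Q_{ss}=0.02467,\qquad\tilde Q_{tt}=0.16661,\qquad\tilde Q_{st}=0.22505 .\tag{22}
$$

## VII. Error bounds

We now bound the effect of replacing $(\tilde A,\tilde B)$ by the exact $(A,B)$. We first derive a lower bound on $L$ that takes the place of a spectral gap. We then control the high Sonine components of the error, and finally estimate each transport coefficient.

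### A. Lower bound on the collision operator

We compare $L$ with the constant-kernel operator, a strategy also used in [15]. The comparison is simplest in the oscillator representation of the Sonine basis [16,17].

For a radial function $\psi$, let $S_\psi=\psi(\xi_1)+\psi(\xi_2)$, with a normalized angular factor understood. Let ${\cal P}$ be the average over the direction of $r=(\xi_1-\xi_2)/\sqrt2$. Then
$$
\langle\psi L\psi\rangle_l=\tfrac12{\rm E}\big[\beta\,\big((1-{\cal P})S_\psi\big)^2\big].\tag{23}
$$

Let ${\cal N}$ be the operator that counts the total degree of a Hermite polynomial in $(\xi_1,\xi_2)$. It is the sum of non-negative center-of-mass and relative parts, and it commutes with ${\cal P}$. After conjugation with $e^{-r^2/4}$ the relative part is $-\nabla_r^2+r^2/4-3/2$. Since $y=r^2/2$, this gives $y\le2{\cal N}+3$. The inverse square root reverses operator inequalities, so $y^{-1/2}\ge(2{\cal N}+3)^{-1/2}$.

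The function $S_{e_k}$ has ${\cal N}=2k+l$. Using Eq. (7) we conclude that
$$
\langle\psi L\psi\rangle_l\ \ge\ \frac{15\sqrt\pi}8\sum_k\frac{\epsilon_k^{(l)}N_k\psi_k^2}{\sqrt{4k+2l+3}}\ \ge\ 1.6\,\|\psi\|^2_{-1/2}.\tag{24}
$$
The last step holds term by term. For $l=1$, squaring reduces it to $0.8k^3+145k^2>93k+52$ for $k\ge1$. For $l=2$ we use $\epsilon_k^{(2)}>j/(j+2)$ with $j=k+1$, which reduces it to $0.8j^3+139j^2>72j+31$.

### B. Distance to the exact solution

Equation (8) shows that $L_{jk}\ge0$, and that these entries can only increase if every $\epsilon_k$ is replaced by 1. After this replacement the generating function is a sum of terms proportional to $U^{-p}(1-st)^{p-l-3/2}$, with $p=\frac12,\ldots,l+\frac12$.

At $t=1$ these terms add up to $\frac{15}{2\sqrt2}(1-s)^{-l-3/2}$. Their relative weights are $(\frac23,\frac13)$ for $l=1$ and $(\frac8{15},\frac4{15},\frac15)$ for $l=2$. Thus $\sum_kL_{jk}\le\frac{15}{2\sqrt2}N_j$, and $L$ is bounded.

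The operator $s\partial_s-t\partial_t$ annihilates $st$. At $t=1$ its square multiplies each term by $p(p+1)+p(1+s)/(1-s)$. Extracting the coefficient of $s^j$ gives, in both sectors,
$$
\sum_kL_{jk}(j-k)^2\le\frac{15}{2\sqrt2}\Big(\frac{2j}3+\frac{259}{60}\Big)N_j\le0.402\,(j+18)^{3/2}N_j .\tag{25}
$$

Now solve the first order equation with any number $\ge3$ of polynomials, and let $\delta$ be the difference between this solution and Eq. (9). Then $\langle\chi L\delta\rangle_l=\langle\chi R\rangle_l$ for every $\chi$ in the truncated space. The choice $\chi=\delta$ and Eq. (24) give
$$
1.6\,\|\delta\|^2_{-1/2}\le\langle\delta L\delta\rangle_l\le\|R\|^2_{1/2}/1.6 .\tag{26}
$$

Next let $M$ multiply $e_k$ by $k+18$, and choose $\chi=M^2\delta$. The symmetry of $L_{jk}$ yields a discrete version of the IMS localization formula [18],
$$\langle(M\delta)L(M\delta)\rangle_l=\langle(M^2\delta)R\rangle_l-\tfrac12\sum_{jk}L_{jk}(j-k)^2\delta_j\delta_k .$$
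The left side is at least $1.6\|\delta\|_{3/2}^2$, and the first term on the right is at most $\|\delta\|_{3/2}\|R\|_{5/2}$. By Eq. (25) and $2|\delta_j\delta_k|\le\delta_j^2+\delta_k^2$, the last term is at most $0.201\|\delta\|^2_{3/2}$ in magnitude. Therefore
$$
\|\delta\|_{3/2}\le\|R\|_{5/2}/1.39 .\tag{27}
$$

These estimates do not depend on the truncation, so a subsequence of the truncated solutions converges in $\|\cdot\|_0$. Because $L$ is bounded, the limit solves the untruncated equation. It is the only square integrable solution by Eq. (24), and it inherits Eqs. (26) and (27).

Inserting Eq. (10), the errors $\delta A=A-\tilde A$ and $\delta B=B-\tilde B$ satisfy
$$
\|\delta\|_{-1/2}\le d,\qquad\|\delta\|_{3/2}\le28\,d,\qquad\langle\delta L\delta\rangle_l\le1.6\,d^2,\tag{28}
$$
with $d_A=2.35\times10^{-3}$ and $d_B=9.3\times10^{-4}$. The Cauchy-Schwarz inequality and $k\le0.091(k+18)^{3/2}$ then imply
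$$
\|\delta\|_0\le\Delta,\qquad\sum_kkN_k\delta_k^2\le13.5\,\Delta^2,\tag{29}
$$
with $\Delta_A=5.41\times10^{-3}$ and $\Delta_B=2.14\times10^{-3}$.

The lowest Sonine component of $\delta$ is much smaller. Since the residual is orthogonal to the reference solution, the overlap of $\delta$ with the source term equals $\langle\delta L\delta\rangle_l$. Hence
$$
0\le\langle\delta B\rangle_2\le1.4\times10^{-6},\qquad0\le\langle(x-\tfrac52)\delta A\rangle_1\le8.9\times10^{-6}.\tag{30}
$$

### C. Streaming terms

Each expression in Eqs. (16) and (17) is a quadratic form $F(A,B)$. Its error is
$$F(A,B)-F(\tilde A,\tilde B)=\langle h_A\,\delta A\rangle_1+\langle h_B\,\delta B\rangle_2+F(\delta A,\delta B),$$
where the polynomials $h_A$ and $h_B$ follow from Eqs. (9) and (18). Their lowest Sonine components are handled by Eq. (30). Let $H_A$ and $H_B$ be the norms $\|\cdot\|_0$ of the remaining components. These contribute at most $H_A\Delta_A+H_B\Delta_B$.

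For the quadratic term we use the one-particle form of the oscillator inequality, $\langle x\psi^2\rangle_l\le\sum(4k+2l+3)N_k\psi_k^2$. Together with Eqs. (18) and (29) it gives
$$
\begin{gathered}
\langle x\,\delta B^2\rangle_2\le61\Delta_B^2,\qquad\langle\delta A^2\rangle_2\le23.6\Delta_A^2,\\
\langle\delta A'^2\rangle_2\le5.4\Delta_A^2,\qquad\langle(\delta A-\delta A')^2\rangle_2\le6.4\Delta_A^2 .
\end{gathered}
$$

Two forms remain, $\langle(x-\frac52)\delta A'\delta B\rangle_2$ and $\langle(x-\frac52)(\delta A-\delta A')\delta B\rangle_2$. In the orthonormal Sonine bases each has three non-zero diagonals. If $k$ is the index of $\delta B$, their entries are bounded by $(1,2,1)\times\sqrt{2/5}\,(k+\frac72)^{3/2}$. Each form is therefore at most $4\sqrt{2/5}\,\|\delta A\|_{3/2}\|\delta B\|_{3/2}<4.4\times10^{-3}$ in magnitude.

### D. Collision terms

Symmetrizing Eq. (6) gives
$${\rm E}[\psi\,Q(\phi,\chi)]=-\tfrac12{\rm E}\big[\beta\,\phi_1\chi_2\,(1-{\cal P})S_\psi\big].$$
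The last factor contains only relative angular momenta $\ge2$, so we may project $\phi_1\chi_2$ onto that subspace. There Hardy's inequality reads $-\nabla_r^2\ge25/(4r^2)$. It implies $y^{-1}\le\frac8{25}({\cal N}+\frac32)$, and hence $\beta/2\le0.94\,({\cal N}+\frac32)^{1/2}$.

We couple the angular factors of $\phi$ and $\chi$ to the angular momentum of $\psi$, apply the Cauchy-Schwarz inequality, and use Eq. (23). For the trilinear forms $Q_X$, $X=ss,tt,st$, this yields
$$
g_X\,|Q_X(\psi;\phi,\chi)|\le0.97\,\langle\psi L\psi\rangle^{1/2}\,K_\phi K_\chi\,\big(n_\phi+n_\chi+\tfrac32\big)^{1/4}.\tag{31}
$$
Here $K_\phi$ is any upper bound on $\|\phi\|_0$, and $n_\phi K_\phi^2$ is any upper bound on $\sum(2k+l)N_k\phi_k^2$.

The factors $g_X$ come from Eq. (20). Let $E^\mu$ be an orthonormal basis of symmetric traceless matrices, so that $\xi_i$ and $\xi E^\mu\xi/\sqrt2$ are normalized angular factors. The coupling tensor is $2\sqrt2\,{\rm tr}(E^\mu E^\nu E^\rho)$ for $ss$, and $\sqrt2E^\mu_{ij}$ for $tt$ and $st$. Summing its square over the indices of $\phi$ and $\chi$ gives $g_X^2=\frac{14}3,\,2,\,\frac{10}3$.

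Equations (9) and (29) allow the following choices:

- For $A$ and $\tilde A$ we take $K=2.457$ and $n=3.1$.
- For $B$ and $\tilde B$ we take $K=1.025$ and $n=3.1$.
- For $\delta A$ and $\delta B$ we take $K=\Delta$ and $n=29$.

The factor $\langle\psi L\psi\rangle^{1/2}$ is at most $1.961$, $1.008$, $0.00298$ and $0.00118$ for $\tilde A$, $\tilde B$, $\delta A$ and $\delta B$. We apply Eq. (31) to each term in
$$\delta Q_X=Q_X(\delta\psi;\phi,\chi)+Q_X(\tilde\psi;\delta\phi,\chi)+Q_X(\tilde\psi;\tilde\phi,\delta\chi).$$
For example,
$$2|\delta Q_{tt}|\le0.97\sqrt2\,\big[1.67(0.00118)(2.457)^2+2(2.41)(1.008)(2.457)(0.00541)\big]<0.105 .$$
All contributions are collected in Table I.

**Table I.** Upper bounds on the errors. "Remainder" contains $F(\delta A,\delta B)$ and the terms controlled by Eq. (30). The total is $H_A\Delta_A+H_B\Delta_B$ plus the remainder and collision columns.

| | $H_A$ | $H_B$ | remainder | collision | total |
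|---|---|---|---|---|---|
| $\eta\tau_\pi$ | 0 | 0.235 | 0.00001 | – | 0.00052 |
| $\kappa T\tau_\kappa$ | 0.621 | 0 | 0.00006 | – | 0.0035 |
| $\nu_3$ | 0.105 | 0.278 | 0.00005 | – | 0.0013 |
| $\nu_5$ | 0.099 | 3.18 | 0.00007 | – | 0.0075 |
| $\gamma_2$ | 0.014 | 5.814 | 0.00007 | – | 0.0126 |
| $\lambda_1$ | 0 | 1.46 | 0.00009 | 0.0115 | 0.0148 |
| $\gamma_1$ | 0.69 | 24.7 | 0.009 | 0.105 | 0.171 |
| $\nu_1$ | 5.56 | 8.49 | 0.005 | 0.068 | 0.122 |

## VIII. Second order transport coefficients

At first order, Eqs. (9) and (30) give $\eta=1.01582\,\eta_0$ and $m\kappa=3.8441\,\eta_0$. In units of $(mT/2\pi)^{3/2}$ these are 4.231 and 16.01, the values found numerically in [3].

The second order coefficients follow from Eqs. (14), (16), (17), (19), (21) and (22), with errors from Table I. Table II and Eq. (13) together specify all eighteen parameters.

**Table II.** The first two rows are in units of $\eta_0^2/P$, the others in units of $\eta_0^2/\rho$. The intervals in the last column are strict bounds on the solution of the untruncated Boltzmann equation.

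| | Ref. [8] | one polynomial | all orders |
|---|---|---|---|
| $\eta\tau_\pi=-\lambda_2$ | 1 | 1 | $1.0456\pm0.0006$ |
| $\lambda_1$ | 1.071 | $15/14$ | $1.229\pm0.015$ |
| $\gamma_1$ | 7.922 | $507/64$ | $9.61\pm0.18$ |
| $\gamma_2$ | 1 | 0 | $0.670\pm0.013$ |
| $\gamma_4$ | $-3$ | $-3$ | $-3.859\pm0.016$ |
| $\kappa T\tau_\kappa$ | 5.625 | $45/8$ | $6.007\pm0.004$ |
| $\nu_1$ | $-15$ | $-75/8$ | $-12.09\pm0.13$ |
| $\nu_2$ | $-2.8125$ | $45/16$ | $3.003\pm0.003$ |
| $\nu_3$ | $-1.5$ | $-3/2$ | $-1.594\pm0.002$ |
| $\nu_5$ | 1.5 | $3/2$ | $1.929\pm0.008$ |

With one polynomial we reproduce all three non-linear collision integrals of [8], and all its coefficients except $\gamma_2$, $\nu_1$ and $\nu_2$. These differences arise in the final projection of the streaming terms. The coefficient of $q_i\nabla_j\alpha$ in the streaming term of [8] is proportional to $x-\frac72$. Its average $\langle\,\cdot\,\rangle_2$ vanishes, so $\gamma_2=0$ at that order. The term $\frac12(\sigma+\Omega)q$ of Eq. (12) enters the heat current of [8] with the opposite sign, which lowers both $\nu_1$ and $\nu_2$ by $45/8$.

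Higher polynomials increase $\lambda_1$ by 15%, $\gamma_1$ by 21%, and the magnitudes of $\gamma_4$, $\nu_1$ and $\nu_5$ by 29%. They make up about 12% of the norm of $A$ and of $B$. This admixture enters $\eta$, $\kappa$ and the relaxation times quadratically, but it enters these five coefficients and $\gamma_2$ linearly.

In terms of the exact $\eta$ and $\kappa$, and with $c_P=5n/2$, the relaxation times are
$$
\tau_\pi=(1.0133\pm0.0006)\,\frac\eta P,\qquad\tau_\kappa=(1.0163\pm0.0007)\,\frac{m\kappa}{c_PT}.\tag{32}
$$
The relations $\tau_\pi=\eta/P$ and $\tau_\kappa=m\kappa/(c_PT)$ of [7,8] are therefore accurate, but neither is exact.

The change in $\nu_5$ has a qualitative effect on sound. We measure time in units of $\tau$, length in units of $v_T\tau$, $\eta$ in units of $\eta_0$, and $\kappa$ in units of $\eta_0/m$. Linearizing the conservation laws with the currents (1) and (2) gives
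$$\omega^2=k^2-\tfrac43i\omega k^2\eta\,(1+i\omega\tau_\pi)+\frac{k^2\,(1-\frac43\nu_5k^2)^2}{\frac32+ik^2\kappa\,(1+i\omega\tau_\kappa)/\omega}.$$
Expanding in $k$, we find ${\rm Re}\,\omega=\sqrt{5/3}\;k\,(1+\chi_sk^2+\ldots)$ with
$$
\chi_s=\tfrac23\eta\tau_\pi+\tfrac2{15}\kappa\tau_\kappa-\tfrac8{15}\nu_5-\tfrac2{15}\eta^2+\tfrac4{75}\eta\kappa-\tfrac{14}{375}\kappa^2=-0.012\pm0.005 .\tag{33}
$$
The error is taken from Table I. The one-polynomial coefficients give $\chi_s=19/120\simeq+0.158$ instead. That value has the wrong sign, and its magnitude is too large by at least a factor of nine.

## IX. Conclusions and outlook

We have determined the second order fluid dynamics of the high temperature unitary Fermi gas with controlled errors. The one-polynomial approximation is adequate for $\eta$, $\kappa$ and the relaxation times. It is not adequate for the coupling between stress and heat flow, for several non-linear terms, or for the dispersion of sound. The bounds can be tightened by using more polynomials in the reference solution, since Eqs. (8), (26), (27) and (A4) apply at every order.

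Our error bars refer to the Boltzmann equation at leading order in $z$. They do not include corrections from quantum statistics, self energies or three-body collisions. Equations (13)–(15) survive the inclusion of quantum statistics, so they can serve as checks on a calculation at finite fugacity.

## Appendix A: Collision integrals

For any scalar $t$ we write $\bar t=1-t$. For a complex vector with ${\bf b}^2=0$, the function
$$G_{t,\bf b}(\xi)=\bar t^{\,-3/2}\exp\Big(\frac{{\bf b}\cdot\xi-tx}{\bar t}\Big)=\sum_{k,l}t^kL_k^{l+1/2}(x)\frac{({\bf b}\cdot\xi)^l}{l!}$$
generates the Sonine basis. Let $\zeta$ be the squared cosine of half the scattering angle, which is uniformly distributed on $[0,1]$. For three null vectors define, at fixed $\zeta$,
$$W(\zeta)={\rm E}\big[\beta\,G_{s,\bf a}(\xi_3)\,G_{t,\bf b}(\xi_1)\,G_{t',\bf c}(\xi_2)\big].$$
Equation (6) then gives
$$
{\rm E}\big[G_{s,\bf a}\,Q(G_{t,\bf b},G_{t',\bf c})\big]=\Lambda[W]\equiv\int_0^1W\,d\zeta-\tfrac12W(0)-\tfrac12W(1).\tag{A1}
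$$

Write $\xi_1=\xi_3+2g_-$ and $\xi_2=\xi_3-2g_+$. The conservation laws imply $g_+\perp g_-$, $g_+^2=\zeta y$ and $g_-^2=\bar\zeta y$. The Gaussian integral over $\xi_3$ leaves
$$W=\frac{15}{4U^{3/2}}\int_0^\infty dy\;e^{J-Dy/U}\;\overline{\exp\big[(g_+\cdot V_1-g_-\cdot V_2)/U\big]}.$$
The long bar is the average over orientations of the pair $g_\pm$. With $x_1={\bf a\cdot b}$, $x_2={\bf a\cdot c}$ and $x_3={\bf b\cdot c}$, the other symbols are
$$
\begin{gathered}
U=1-\tfrac12(s+t+t'-stt'),\qquad D=1-s(\zeta t+\bar\zeta t'),\qquad J=\frac{\bar t'x_1+\bar tx_2+\bar sx_3}{2U},\\
V_1=\bar t\,{\bf a}+\bar s\,{\bf b}-(1-st)\,{\bf c},\qquad V_2=\bar t'{\bf a}+\bar s\,{\bf c}-(1-st')\,{\bf b}.
\end{gathered}
$$
Direct multiplication gives
$$\zeta V_1^2+\bar\zeta V_2^2=4U(\zeta x_1+\bar\zeta x_2-DJ),\qquad(V_1\times V_2)^2=4U^2Z,$$
where $Z=2sx_3(x_1+x_2)-(x_1-x_2)^2-s^2x_3^2$.

For a randomly oriented orthonormal pair $\hat n_1,\hat n_2$ we have
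$$
\overline{e^{\hat n_1\cdot p_1+\hat n_2\cdot p_2}}=\sum_{j,k}\frac{\big[(p_1^2+p_2^2)/4\big]^j\,\big[(p_1\times p_2)^2/16\big]^k}{j!\,k!^2\,(3/2)_{j+2k}}.\tag{A2}
$$
To see this, note that the average $F$ depends only on $I=p_1^2+p_2^2$ and $K=(p_1\times p_2)^2$. The equations $\nabla_{p_1}^2F=\nabla_{p_2}^2F=F$ become
$$F_{II}=KF_{KK}+F_K,\qquad 4IF_{II}+8KF_{IK}+6F_I=F.$$
Together with $F(0)=1$ they fix the Taylor coefficients in Eq. (A2).

We integrate over $y$ and use $n!/(3/2)_n=\int_0^1\theta^n\,d\theta/(2\sqrt{1-\theta})$. The result, with $I_0$ the modified Bessel function, is
$$
W=\frac{15}{4U^{1/2}D}\int_0^1\frac{d\theta}{2\sqrt{1-\theta}}\,\exp\Big[\frac{\theta(\zeta x_1+\bar\zeta x_2)}D+(1-\theta)J\Big]\,I_0\Big(\frac{\theta\sqrt{\zeta\bar\zeta Z}}{D}\Big).\tag{A3}
$$

For the linear operator we set $t'=0$ and ${\bf c}=0$. The coefficients of $x_1$ and $x_1^2/2$ are
$$\frac{5\zeta}{2U^{1/2}D^2}+\frac5{8U^{3/2}D}\qquad\text{and}\qquad\frac{3\zeta^2-\zeta}{U^{1/2}D^3}+\frac{\zeta}{2U^{3/2}D^2}+\frac3{16U^{5/2}D}.$$
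Expanding in powers of $st\zeta$ and using $-2\Lambda[\zeta^k]=\epsilon_k^{(0)}$ gives Eq. (8).

The forms in Eq. (20) correspond to the coefficients of $x_1x_2x_3$, $x_1x_2$ and $x_2x_3$ in Eq. (A3):
$$
\begin{aligned}
W_{ss}&=\frac{6s\zeta\bar\zeta}{7U^{1/2}D^4}+\frac{[3\bar s+s(\bar t+\bar t')]\zeta\bar\zeta}{14U^{3/2}D^3}+\frac{3\bar s(\zeta\bar t+\bar\zeta\bar t')}{56U^{5/2}D^2}+\frac{15\,\bar s\,\bar t\,\bar t'}{224U^{7/2}D},\\
W_{tt}&=\frac{3\zeta\bar\zeta}{U^{1/2}D^3}+\frac{\zeta\bar t+\bar\zeta\bar t'}{4U^{3/2}D^2}+\frac{3\,\bar t\,\bar t'}{16U^{5/2}D},\\
W_{st}&=\frac{s\zeta\bar\zeta}{U^{1/2}D^3}+\frac{\bar s\,\bar\zeta}{4U^{3/2}D^2}+\frac{3\,\bar s\,\bar t}{16U^{5/2}D}.
\end{aligned}\tag{A4}
$$
The matrix element $Q_{j;kk'}=Q_X(e_j;e_k,e_{k'})$ is the coefficient of $s^jt^kt'^{k'}$ in $\Lambda[W_X]$.

## Appendix B: Matrix elements and residuals

The non-linear matrix elements entering Eq. (22) are listed below, with columns labeled by $kk'$. The first two sets are symmetric in $k$ and $k'$. In the third set, $k$ belongs to $A$ and $k'$ to $B$.

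| $336\,Q_{ss}$ | 00 | 10 | 11 | 20 | 21 | 22 |
|---|---|---|---|---|---|---|
| $j=0$ | 12 | 9 | 11.25 | 5.625 | 9.844 | 11.074 |
| $j=1$ | 53 | 34.25 | 24.938 | 28.969 | 25.430 | 21.841 |
| $j=2$ | 14.625 | 115.594 | 111.136 | 50.393 | 69.731 | 69.184 |

| $100\,Q_{tt}$ | 11 | 21 | 22 | 31 | 32 | 33 |
|---|---|---|---|---|---|---|
| $j=0$ | 9.375 | 5.859 | 5.127 | 3.418 | 3.845 | 3.525 |
| $j=1$ | 20.052 | 15.723 | 9.583 | 13.550 | 8.581 | 6.329 |
| $j=2$ | 167.754 | 43.528 | 29.748 | 25.516 | 19.582 | 15.968 |

| $100\,Q_{st}$ | 10 | 20 | 30 | 11 | 21 | 31 | 12 | 22 | 32 |
|---|---|---|---|---|---|---|---|---|---|
| $j=1$ | 12.5 | 7.813 | 4.557 | 3.125 | 5.859 | 5.697 | −1.953 | 1.709 | 3.845 |
| $j=2$ | 26.042 | 12.891 | 10.319 | 30.990 | 15.723 | 10.213 | 12.988 | 14.587 | 10.574 |
| $j=3$ | 5.859 | 33.076 | 11.902 | 48.105 | 38.840 | 21.257 | 42.913 | 32.621 | 23.885 |

A convenient way to obtain these entries is to expand Eq. (A4) at $t'=0$ and then raise $k'$ by recursion. Covariance of the collision integral under rescaling of the velocities gives a relation of the type introduced by Ender and Ender [19]:
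$$
\begin{aligned}
(k+1)Q_{j;k+1,k'}+(k'+1)Q_{j;k,k'+1}={}&\Big(k+k'-j+\frac{l_\phi+l_\chi-l_\psi+1}2\Big)Q_{j;kk'}\\
&+\big(j+l_\psi+\tfrac12\big)Q_{j-1;kk'} .
\end{aligned}
$$

For the residuals we need the first three columns of $L$. We label the row of $e_k$ by $j=k+l-2\ge0$ and set $c_j=8^{-j}\binom{2j}j$. By Eq. (8) the three entries are $c_j(1,p_1,p_2)$ for $l=2$, where
$$
\begin{aligned}
p_1&=\frac{2j+1}4+\frac{2j(4j+19)}{3(2j-1)},\\
p_2&=\frac{(2j+1)(2j+3)}{32}+\frac{j(2j+7)}2+\frac{j(j-1)}{2j-1}\Big[12+\frac{624}{5(2j-3)}\Big].
\end{aligned}
$$
For $l=1$ they are $\frac53c_j(1,p_1,p_2)$, where
$$
\begin{aligned}
p_1&=\frac{2j+1}4+\frac{j(2j+17)}{2(2j-1)},\\
p_2&=\frac{(2j+1)(2j+3)}{32}+\frac{j(2j+19)}8+\frac{j(j-1)}{2j-1}\Big[3+\frac{288}{5(2j-3)}\Big].
\end{aligned}
$$
The rows $j=0,1,2$ give Eq. (9). The next rows give the following values of $10^3\langle e_kR\rangle_l$.

| $j$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
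|---|---|---|---|---|---|---|---|---|
| $R_A$ | 0.188 | −3.718 | −3.820 | −2.834 | −1.849 | −1.128 | −0.660 | −0.376 |
| $R_B$ | 0.967 | 2.285 | 2.037 | 1.437 | 0.913 | 0.549 | 0.318 | 0.180 |

It remains to bound the tail of $\|R\|_p^2=\sum(k+18)^p\langle e_kR\rangle_l^2/N_k$. Each projection is a difference of two positive terms, one from the first column and one from the other two. Both terms, divided by $j^2c_j$, decrease for $j\ge10$ and are below 0.05 at $j=10$. Hence $|\langle e_kR\rangle_l|\le0.05\,j^2c_j$ for $j\ge11$.

With this majorant, successive terms in the tail have ratio below 0.39 for $p\le5/2$. The tails of $\|R_A\|^2_{1/2}$, $\|R_A\|^2_{5/2}$, $\|R_B\|^2_{1/2}$ and $\|R_B\|^2_{5/2}$ are then at most $6.2\times10^{-8}$, $5.6\times10^{-5}$, $1.3\times10^{-8}$ and $1.1\times10^{-5}$. Adding the tabulated terms gives Eq. (10).
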